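\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Cut distance identifying quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Doležal, Grebík, Hladký, Rocha and Rozhoň asked which graphon parameters single out cut distance limits among weak* limits, and studied this question for the density of one graph. We treat all polynomials in homomorphism densities, that is, all quantum graphs. We show that a quantum graph is cut distance compatible if and only if its variation under the addition of a vertex is a convex function of the neighbourhood of that vertex.

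We deduce that a graph appears in some cut distance identifying quantum graph if and only if it is triangle-free. We also prove that no algorithm decides whether a quantum graph is cut distance identifying, or whether it is cut distance compatible, even if all the graphs involved are bipartite.

Further, we construct a quantum graph which is step forcing but not cut distance identifying, disproving a conjecture of the above authors. Their conjecture on index-pumping in Szemerédi's regularity lemma fails as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Graphons are the limit objects of dense graph sequences \cite{BCLSV,LS06,Lov}. This paper is about the functions on the space of graphons which can tell a cut distance limit from a mere weak* limit. We begin with the definitions needed to describe the problem.

Fix a standard Borel space $\Omega$ with an atomless probability measure $\nu$. A \emph{graphon} is a symmetric measurable function $W:\Omega^2\to[0,1]$. Its \emph{versions} are the graphons $W^\pi(x,y)=W(\pi(x),\pi(y))$, where $\pi$ is a measure preserving bijection of $\Omega$. The \emph{cut norm} and the \emph{cut distance} are
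\[
\|Y\|_\square=\sup_{S,T\subset\Omega}\Big|\int_{S\times T}Y\Big|
\qquad\text{and}\qquad
\delta_\square(U,W)=\inf_\pi\|U-W^\pi\|_\square\;.
\]
Graphons $W_n$ converge \emph{weak*} to $W$ if $\int_{S\times T}W_n\to\int_{S\times T}W$ for all measurable $S$ and $T$.

Weak* limits can lose structure. To measure the loss, the authors of \cite{DGHRR1} write $U\preceq W$ if every weak* limit of versions of $U$ is also a weak* limit of versions of $W$, and $U\prec W$ if in addition $W\not\preceq U$. Following \cite{DGHRR2}, a graphon parameter $\theta$ is \emph{cut distance compatible} if $U\preceq W$ implies $\theta(U)\le\theta(W)$. It is \emph{cut distance identifying} if $U\prec W$ implies $\theta(U)<\theta(W)$. The second name comes from \cite[Theorem 3.5]{DGHRR2}, which extends an earlier result of \cite{DH}: if a weak* limit of versions of a sequence maximizes such a parameter over all weak* accumulation points of versions, then it is a cut distance limit.

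Which parameters have these properties? For the density of a connected graph $H$, it is shown in \cite{DGHRR2} that compatibility is equivalent to $H$ being weakly norming in the sense of \cite{Hat}, and to the step Sidorenko property of \cite{KMPW}. Convex $L^1$-continuous parameters are compatible as well. Convexity is not necessary, though, and no general criterion was available. We give one for \emph{quantum graphs}, the finite linear combinations of homomorphism densities, and use it to determine what can and what cannot be said about this class. The results are described below in the order in which they are proved.

\subsubsection*{A criterion at a single vertex}
Add to a graphon a very small set of new vertices, all with the same neighbourhood $r:\Omega\to[0,1]$. To first order, a quantum graph $f$ changes by a polynomial function of $r$. Theorem~\ref{thm:criterion} says that $f$ is cut distance compatible, or equivalently weak* lower semicontinuous, exactly when this function is always convex. In the vectorial calculus of variations, the analogous second-order condition does not suffice for lower semicontinuity \cite{Sve}. Lee and Schülke \cite{LeeS} used second derivatives in the edge weights to study graph norms; we differentiate in one row only.

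\subsubsection*{Triangles}
Weakly norming graphs are bipartite and highly symmetric. Linear combinations turn out to be far less restricted. By Theorem~\ref{thm:triangles}, a graph appears in some cut distance identifying quantum graph if and only if it is triangle-free. In particular, although Sidorenko's conjecture is false \cite{OAI}, every bipartite graph satisfies even the step Sidorenko inequality after an explicit correction by densities of the graphs $K_{2,k}$.

\subsubsection*{The step forcing property}
Conjecture~3.3 of \cite{DGHRR2} asserts that an $L^1$-continuous parameter is cut distance identifying as soon as it strictly decreases under every nontrivial averaging over a finite partition. Theorem~\ref{thm:counter} gives a counterexample which is a linear combination of densities of bipartite graphs.

\subsubsection*{Index-pumping and convexity}
Section~\ref{sec:index} contains two short answers to further questions from \cite{DGHRR2}. No cut distance continuous parameter has the pumping property needed in Szemerédi's regularity lemma, contrary to Conjecture~3.13 there. Also, a continuous compatible parameter need not be convex, which settles Problem~3.19 there.

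\subsubsection*{Undecidability}
Our main result, Theorem~\ref{thm:undecidable}, shows that the criterion cannot be turned into a finite test. It is undecidable whether a quantum graph is cut distance identifying, and the same goes for compatibility and for weak* lower semicontinuity. The closest earlier results are those of Hatami and Norine \cite{HN} and of Blekherman, Raymond and Wei \cite{BRW} on deciding whether a quantum graph is nonnegative. We use their ideas to encode Diophantine equations. The new step is a reduction from nonnegativity to monotonicity.

\medskip
We should say what is not achieved here. Our results concern linear combinations of densities. They do not decide any open case of Sidorenko's inequality, such as $K_{5,5}\setminus C_{10}$, nor whether every Sidorenko graph with a cycle is forcing (see \cite{Zhao}).

\section{Preliminaries}

\subsection{General notation}
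Graphs are finite and simple. We write $P_k$ and $C_k$ for the path and the cycle on $k$ vertices, and $N(v)$ and $d(v)$ for the neighbourhood and the degree of a vertex $v$. All functions are measurable and are considered up to null sets. Graphons on other standard probability spaces are tacitly represented on $\Omega$. We put $\deg_W(x)=\int W(x,y)\dd\nu(y)$.

\subsection{Homomorphism densities and quantum graphs}
The \emph{density} of a graph $H$ in $W$ is
\[
t(H,W)=\int\prod_{uv\in E(H)}W(x_u,x_v)\dd\nu^{\otimes V(H)}\;.
\]
We write $t(H)$ for the function $W\mapsto t(H,W)$. A \emph{quantum graph} is a finite sum $f=\sum_Hc_H\,t(H)$ with real coefficients. Since $t(H\sqcup H')=t(H)t(H')$, quantum graphs form an algebra. They are continuous in the cut distance, and hence in $L^1$.

\begin{fact}[\cite{ELS}, see also {\cite[Corollary 5.45]{Lov}}]\label{fact:indep}
The functions $t(H)$, for pairwise non-isomorphic graphs $H$ without isolated vertices, are linearly independent.
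\end{fact}

We always expand $f$ in terms of such graphs, with the graph on no vertices representing the constant~$1$. The graphs with $c_H\ne0$ are the \emph{constituents} of $f$.

\subsection{The stepping operator and the structuredness order}
For a finite partition $\cP$ of $\Omega$, the \emph{stepping} $W^{\Join\cP}$ is obtained by averaging $W$ over each product of two cells. A graphon equal to one of its steppings is a \emph{step graphon}. Every graphon is an $L^1$-limit of its steppings. A parameter $\theta$ is \emph{step Sidorenko} if $\theta(W^{\Join\cP})\le\theta(W)$ for all $W$ and $\cP$. It is \emph{step forcing} if this inequality is moreover strict whenever $W^{\Join\cP}\ne W$.

\begin{fact}\label{fact:order}~
\begin{enumerate}[label=(\alph*)]
\item {\cite[Lemmas 4.2 and 8.1, Corollary 4.24]{DGHRR1}} We have $W^{\Join\cP}\preceq W$. The relation $\preceq$ is closed in the cut distance. If $U\preceq W$, then $U\prec W$ if and only if $\delta_\square(U,W)>0$.
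\item {\cite[Proposition 3.2]{DGHRR2}} An $L^1$-continuous parameter is cut distance compatible if and only if it is step Sidorenko.
\item {\cite[Section 3.1 and Proposition 3.34]{DGHRR2}} Cut distance identifying parameters are step forcing. The parameter $t(C_4)$ is cut distance identifying.
\end{enumerate}
\end{fact}

\subsection{Variations at a vertex}
Let $W$ be a graphon, let $r:\Omega\to[0,1]$, and let $a:\Omega\to\mathbb R$ be bounded. Let $\mu$ be a measure on $\Omega$ with $\mu\le\nu$. Except in Section~\ref{sec:counter}, we shall take $\mu=\nu$. For a vertex $v$ of a graph $H$, put
\[
R_{H,v}(r)=\int\prod_{u\in N(v)}r(x_u)\prod_{uw\in E(H-v)}W(x_u,x_w)\dd\mu^{\otimes(V(H)\setminus\{v\})}\;.
\]
We denote by $R'_{H,v}$ and $R''_{H,v}$ the first two derivatives of the polynomial $s\mapsto R_{H,v}(r+sa)$ at $s=0$. With $\mu=\nu$, define
\[
\partial t(H)(W,r)=\sum_{v\in V(H)}\big(R_{H,v}(r)-t(H,W)\big)\;,\qquad
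\partial^2t(H)(W,r,a)=\sum_{v\in V(H)}R''_{H,v}\;,
\]
and extend $\partial$ and $\partial^2$ linearly to quantum graphs. Isolated vertices do not affect these expressions. Thus $\partial^2f$ is the second derivative of $r\mapsto\partial f(W,r)$ in the direction $a$. An inequality between expressions of this kind, written without arguments, is meant for all $W$, $r$ and $a$.

In a disjoint union, the vertex $v$ lies in just one of the two parts. Therefore
\begin{equation}\label{eq:product}
\partial^2(fg)=f(W)\,\partial^2g+g(W)\,\partial^2f\;.
\end{equation}
There is no cross term, and much of what follows depends on this.

For $k\ge0$, put
\[
N_k=\int\Big(\int a(y)\prod_{i=1}^kW(x_i,y)\dd\mu(y)\Big)^2\dd\mu^{\otimes k}(x_1,\dots,x_k)\;.
\]
In particular, $N_0=(\int a\dd\mu)^2$.

\begin{lem}\label{lem:bounds}~
\begin{enumerate}[label=(\alph*)]
\item If $H$ is triangle-free and $v\in V(H)$, then
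\[
|R'_{H,v}|\le\sum_{u\in N(v)}\sqrt{N_{d(u)-1}}\qquad\text{and}\qquad
|R''_{H,v}|\le(d(v)-1)\sum_{u\in N(v)}N_{d(u)-1}\;.
\]
\item If $H=K_{2,k+1}$ with $k\ge0$, then $\sum_vR''_{H,v}\ge2N_k$, with equality for $k=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For $u\in N(v)$, let
\[
G_u=\int a(y)\prod_{w\in N(u)\setminus\{v\}}W(x_w,y)\dd\mu(y)\;.
\]
Since $\mu(\Omega)\le1$, the integral of $G_u^2$ over any set of variables that includes those on which it depends is at most $N_{d(u)-1}$.

The derivative $R'_{H,v}$ is the sum over $u\in N(v)$ of the integrals in which $r(x_u)$ is replaced by $a(x_u)$. Integrating out $x_u$ leaves $G_u$ times a function with values in $[0,1]$. The first bound follows by the Cauchy--Schwarz inequality.

The derivative $R''_{H,v}$ is the corresponding sum over ordered pairs of distinct $u,u'\in N(v)$. These two vertices are not adjacent, because $H$ is triangle-free. So we can integrate out $x_u$ and $x_{u'}$ separately, which leaves $G_uG_{u'}$ times a function with values in $[0,1]$. This term is at most $\frac12(N_{d(u)-1}+N_{d(u')-1})$ in absolute value. Summing over the pairs gives the second bound.

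(b) If $v$ is in the part of size $k+1$, then $R''_{H,v}=2N_k$. If $v$ is in the other part, then
\[
R_{H,v}(r)=\int\Big(\int r(x)W(x,y)\dd\mu(x)\Big)^{k+1}\dd\mu(y)\;.
\]
The inner integral is nonnegative and linear in $r$. Hence $R''_{H,v}\ge0$, with equality for $k=0$.
\end{proof}

For $1\le\delta\le\Delta$, write $S_{\delta,\Delta}=\sum_{k=\delta}^{\Delta}t(K_{2,k})$. Summing the bounds of Lemma~\ref{lem:bounds} over $v$ shows that every triangle-free graph $H$ with all degrees in $[\delta,\Delta]$ satisfies
\begin{equation}\label{eq:domination}
|\partial^2t(H)|\le2e(H)(\Delta-1)\sum_{k=\delta-1}^{\Delta-1}N_k\le e(H)(\Delta-1)\,\partial^2S_{\delta,\Delta}\;.
\end{equation}

\subsection{Interpolating between a graphon and its stepping}
The idea is to undo the averaging for a fraction $\tau$ of the vertices, and to let $\tau$ grow from $0$ to $1$.

Fix $W$ and $\cP$, and let $[x]$ be the cell containing $x$. Define a symmetric function $\widetilde W$ on $(\Omega\times\{0,1\})^2$ as follows. Its value at $((x,i),(y,j))$ is $W(x,y)$, averaged in the first variable over $[x]$ if $i=0$, and averaged in the second variable over $[y]$ if $j=0$. Let $W_\tau$ be the graphon $\widetilde W$ with respect to the measure $\nu\otimes((1-\tau)\delta_0+\tau\delta_1)$, where $\delta_0$ and $\delta_1$ are Dirac measures. Then $W_0$ is $W^{\Join\cP}$ and $W_1$ is $W$. Put
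\[
r_x=\widetilde W((x,1),\cdot)\;,\qquad\bar r_x=\widetilde W((x,0),\cdot)\;,\qquad a_x=r_x-\bar r_x\;.
\]

\begin{lem}\label{lem:path}
For every quantum graph $f$, the function $\tau\mapsto f(W_\tau)$ is a polynomial, and for $\tau\in(0,1)$ we have
\[
\frac{\mathrm d}{\mathrm d\tau}f(W_\tau)=\int_\Omega\int_0^1(1-s)\,\partial^2f(W_\tau,\bar r_x+sa_x,a_x)\dd s\dd\nu(x)\;.
\]
\end{lem}

\begin{proof}
The density $t(H,W_\tau)$ is the integral of a fixed function against a product of $|V(H)|$ measures, each affine in $\tau$. So it is a polynomial in $\tau$. Differentiating one factor of the product at a time gives
\[
\frac{\mathrm d}{\mathrm d\tau}f(W_\tau)=\int_\Omega\big(\partial f(W_\tau,r_x)-\partial f(W_\tau,\bar r_x)\big)\dd\nu(x)\;.
\]
Expand $\partial f(W_\tau,\cdot)$ about $\bar r_x$ by Taylor's formula with integral remainder. On each cell of $\cP$, the function $\bar r_x$ does not depend on $x$ and equals the average of the functions $r_x$. Hence the term linear in $a_x$ integrates to zero over each cell, and only the remainder is left.
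\end{proof}

\section{Cut distance identifying quantum graphs}

\subsection{Basics}

\begin{thm}\label{thm:criterion}
For a quantum graph $f$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $f$ is cut distance compatible.
\item $f$ is step Sidorenko.
\item $f$ is lower semicontinuous in the weak* topology on the space of graphons.
\item $\partial^2f\ge0$. That is, for each graphon $W$, the function $r\mapsto\partial f(W,r)$ is convex on the set of all $r:\Omega\to[0,1]$.
\end{enumerate}
\end{thm}

\begin{proof}
Conditions (a) and (b) are equivalent by Fact~\ref{fact:order}(b). If $U\preceq W$, then $U$ is a weak* limit of versions of $W$, so (c) implies (a).

Assume (b), and let $W_n\to W$ weak*. For a fixed $\cP$, the steppings $W_n^{\Join\cP}$ converge uniformly to $W^{\Join\cP}$. Hence $\liminf f(W_n)\ge f(W^{\Join\cP})$. Letting $W^{\Join\cP}$ tend to $W$ in $L^1$ gives (c), since the weak* topology on graphons is metrizable.

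By Lemma~\ref{lem:path}, (d) implies (b). It remains to derive (d) from (b). Suppose first that $W$, $r_0$ and $r_1$ are step functions with respect to a common finite partition. Scale the measure on $\Omega$ by $1-\varepsilon$, and add two new sets $J_0$ and $J_1$, each of measure $\varepsilon/2$. Extend $W$ to a graphon $W'$ by giving the vertices of $J_i$ the neighbourhood $r_i$, and by putting $0$ on $(J_0\cup J_1)^2$. Let $W''$ be the stepping of $W'$ which merges $J_0$ with $J_1$ and changes nothing else. Maps sending two or more vertices to $J_0\cup J_1$ contribute $O(\varepsilon^2)$ to each density. Therefore
\[
0\le f(W')-f(W'')=\varepsilon\Big(\frac{\partial f(W,r_0)+\partial f(W,r_1)}2-\partial f\Big(W,\frac{r_0+r_1}2\Big)\Big)+O(\varepsilon^2)\;.
\]
So the coefficient of $\varepsilon$ is nonnegative. Take $r_0=r-sa$ and $r_1=r+sa$, and let $s\to0$. We obtain $\partial^2f(W,r,a)\ge0$ whenever $W$, $r$ and $a$ are step functions and $0<r<1$. The general case follows because $\partial^2f$ is $L^1$-continuous on uniformly bounded arguments.
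\end{proof}

\begin{cor}\label{cor:identifying}
If $\partial^2f\ge\partial^2t(C_4)$, then $f$ is cut distance identifying.
\end{cor}

\begin{proof}
The parameter $f-t(C_4)$ is compatible by Theorem~\ref{thm:criterion}, and $t(C_4)$ is identifying.
\end{proof}

\subsection{Triangles}

\begin{thm}\label{thm:triangles}~
\begin{enumerate}[label=(\alph*)]
\item Every constituent of a cut distance compatible quantum graph is triangle-free.
\item Let $H$ be a triangle-free graph with all degrees in $[1,\Delta]$, where $\Delta\ge2$. Then both
\[
e(H)\Delta\,S_{1,\Delta}+t(H)\qquad\text{and}\qquad e(H)\Delta\,S_{1,\Delta}-t(H)
\]
are cut distance identifying.
\end{enumerate}
Consequently, the cut distance identifying quantum graphs span exactly the space of quantum graphs with triangle-free constituents.
\end{thm}

The perturbation in the proof of (a) is the one familiar from work on local versions of Sidorenko's conjecture \cite{LovLocal,FW}.

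\begin{proof}
(a) Let $f=\sum c_Ht(H)$ be compatible, and let $W$ be a step graphon. For $|\varepsilon|\le1$, define a graphon on $\Omega\times\{-1,1\}$, with uniformly distributed signs, by
\[
V_\varepsilon((x,\xi),(y,\eta))=\tfrac12W(x,y)(1+\varepsilon\xi\eta)\;.
\]
Then $V_0$ is a stepping of $V_\varepsilon$. Averaging over the signs gives
\[
t(H,V_\varepsilon)=2^{-e(H)}\,t(H,W)\sum_F\varepsilon^{|F|}\;,
\]
where $F$ ranges over the subsets of $E(H)$ in which all degrees are even. The nonempty such sets with at most three edges are the triangles. If $T(H)$ is the number of triangles in $H$, we obtain
\[
0\le f(V_\varepsilon)-f(V_0)=\varepsilon^3\sum_Hc_HT(H)2^{-e(H)}t(H,W)+O(\varepsilon^4)\;.
\]
As $\varepsilon$ may have either sign, the sum on the right vanishes. This holds for all step graphons, and hence for all graphons. By Fact~\ref{fact:indep}, we have $c_HT(H)=0$ for every $H$.

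(b) By \eqref{eq:domination} and Lemma~\ref{lem:bounds}(b), each of the two parameters $g$ satisfies $\partial^2g\ge e(H)\,\partial^2S_{1,\Delta}\ge\partial^2t(C_4)$. Apply Corollary~\ref{cor:identifying}.
\end{proof}

Part (b) can be read as a counting lemma whose error is linear in the increment of an index.

\begin{cor}
Let $H$ and $\Delta$ be as in Theorem~\ref{thm:triangles}(b). If $U\preceq W$, then
\[
|t(H,W)-t(H,U)|\le e(H)\Delta\sum_{k=1}^\Delta\big(t(K_{2,k},W)-t(K_{2,k},U)\big)\;.
\]
If $H$ contains a triangle, then there is no quantum graph $g$ such that $|t(H,W)-t(H,U)|\le g(W)-g(U)$ for all $U\preceq W$.
\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm:triangles}(b). In the second, both $g+t(H)$ and $g-t(H)$ would be compatible, and one of them has a constituent with a triangle.
\end{proof}

\subsection{The step forcing property}\label{sec:counter}

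\begin{thm}\label{thm:counter}
There is a quantum graph $f$, with rational coefficients and bipartite constituents, which is step forcing but not cut distance identifying.
\end{thm}

The construction has two ingredients. The first is a compatible parameter $\Theta$ which does not notice degree-preserving changes among the vertices of degree $\frac12$. The second is a nonnegative parameter $Q$ which does not notice them either, and which vanishes on some graphons but on no step graphon. We shall take $f=Q\cdot t(C_4)+C\,\Theta$ for a large constant $C$. The first summand then detects every finite stepping, but it is switched off on the zero set of $Q$.

\subsubsection{Weighted densities}
Let $\varphi(d)=(2d-1)^2$. Given $W$, let $\mu$ be the measure with density $\varphi(\deg_W)$ with respect to $\nu$, so that $\mu\le\nu$. For a graph $F$, put
\[
t^\varphi(F)(W)=\int\prod_{uv\in E(F)}W(x_u,x_v)\dd\mu^{\otimes V(F)}\in[0,1]\;.
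\]
Expanding $\varphi$ shows that $t^\varphi(F)$ is a combination of densities of graphs obtained from $F$ by attaching pendant edges. Define
\[
\Theta=t^\varphi(P_3)+t^\varphi(C_4)+2000\,t(P_3)\;.
\]

\begin{lem}\label{lem:weighted}
For every subgraph $F$ of $C_4$, we have $|\partial^2t^\varphi(F)|\le64\,\partial^2\Theta$.
\end{lem}

\begin{proof}
Let $R_{F,v}$ and $N_k$ be defined using the measure $\mu$. Put
\[
\rho=\int r\dd\nu\;,\qquad\sigma=\int a\dd\nu\;,\qquad X=|2\rho-1|\sqrt{N_0+N_1}\;.
\]
In the expansion of $t^\varphi(F)$, the added vertices have degree one, so they contribute nothing to $\partial^2$. A vertex $v$ of $F$ contributes the second derivative of $\varphi(\int r\dd\nu)R_{F,v}(r)$. Here the factor $\varphi(\int r\dd\nu)$ collects the pendant edges at $v$, and the measure $\mu$ collects those at the other vertices. Thus
\begin{equation}\label{eq:weighted}
\partial^2t^\varphi(F)=\sum_{v\in V(F)}\Big((2\rho-1)^2R''_{F,v}+8(2\rho-1)\sigma R'_{F,v}+8\sigma^2R_{F,v}(r)\Big)\;.
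\end{equation}
All degrees in $F$ are at most $2$. By Lemma~\ref{lem:bounds}(a), the three terms in each summand are bounded in absolute value by $2X^2$, $16X|\sigma|$ and $8\sigma^2$, respectively. Hence
\[
|\partial^2t^\varphi(F)|\le4\big(2X^2+16X|\sigma|+8\sigma^2\big)\le64(X^2+\sigma^2)\;.
\]

Now add up \eqref{eq:weighted} for $F=P_3=K_{2,1}$ and $F=C_4=K_{2,2}$. By Lemma~\ref{lem:bounds}(b), the first terms sum to at least $2X^2$. There are seven middle terms, and the last terms are nonnegative. Since $\partial^2t(P_3)=2\sigma^2$, we get
\[
\partial^2\Theta\ge2X^2-112X|\sigma|+4000\sigma^2\ge X^2+\sigma^2\;.\qedhere
\]
\end{proof}

\subsubsection{The parameter $Q$}
We use the finite forcibility of the half graphon $\mathbf 1_{x+y\le1}$, due to Diaconis, Holmes and Janson \cite{DHJ} and to Lovász and Szegedy \cite{LS11}. We include the short argument that we need. Put $m=t^\varphi(K_1)=\mu(\Omega)$ and
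\begin{align*}
A&=\int W(x,y)\big(1-W(x',y)\big)W(x',y')\big(1-W(x,y')\big)\dd\mu^{\otimes4}\;,\\
B&=2\,t^\varphi(P_3)-2m\,t^\varphi(K_2)+\tfrac13m^3\;,\\
Q&=\big(m-\tfrac1{16}\big)^2+A^2+B^2\;.
\end{align*}
Then $Q$ is a polynomial in the parameters $t^\varphi(F)$, where $F$ ranges over subgraphs of $C_4$.

\begin{lem}\label{lem:Q}
If $W$ is a step graphon, then $Q(W)>0$.
\end{lem}

\begin{proof}
We may assume that $m>0$ and $A=0$. Let $V$ be the step graphon $W$ considered with respect to the probability measure $\mu/m$, with null steps discarded. The integrand of $A$ vanishes for every choice of four steps. Taking $x,x'$ in one step and $y,y'$ in one step shows that $V$ is $\{0,1\}$-valued. The remaining choices show that the neighbourhoods of any two steps are nested.

Arrange the steps as intervals of $[0,1]$ so that the neighbourhoods decrease, and let $d=\deg_V$. By symmetry, the neighbourhood of $x$ is the initial interval $[0,d(x))$. Consequently
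\[
t(P_3,V)=\int d(x)^2\dd x=\iint2y\,V(x,y)\dd y\dd x=2\int y\,d(y)\dd y\;.
\]
It follows that
\[
\frac{B}{m^3}=2t(P_3,V)-2t(K_2,V)+\frac13=\int_0^1\big(d(x)-1+x\big)^2\dd x\;.
\]
This is positive, because $d$ is a step function.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:counter}}
By \eqref{eq:product} and Lemma~\ref{lem:weighted}, there is a positive integer $C$ with $|\partial^2Q|\le C\,\partial^2\Theta$. Let $f=Q\cdot t(C_4)+C\,\Theta$. Its coefficients are rational and its constituents are bipartite. Using \eqref{eq:product} again, together with $0\le t(C_4)\le1$, we get
\begin{equation}\label{eq:fQ}
\partial^2f\ge Q(W)\,\partial^2t(C_4)\ge0\;.
\end{equation}

We first show that $f$ is step forcing. Suppose that $W^{\Join\cP}\ne W$, and let $W_\tau$ be the path from Lemma~\ref{lem:path}. That lemma and \eqref{eq:fQ} give
\[
f(W)-f(W^{\Join\cP})\ge\int_0^1Q(W_\tau)\,\frac{\mathrm d}{\mathrm d\tau}t(C_4,W_\tau)\dd\tau\;.
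\]
Both factors of the integrand are polynomials in $\tau$ which are nonnegative on $[0,1]$. The first is not identically zero, since $Q(W_0)>0$ by Lemma~\ref{lem:Q}. Neither is the second, since $t(C_4)$ is step forcing. So the integral is positive.

It remains to find $U\prec W$ with $f(U)=f(W)$. Let $\Omega=[0,1]$, $Y=[0,\frac14]$ and $Z=(\frac14,1]$. Define a symmetric function $U$ by
\[
U(x,y)=\begin{cases}
\mathbf 1_{x+y\le1/4}&\text{if }x,y\in Y,\\
4x/3&\text{if }x\in Y\text{ and }y\in Z,\\
11/18&\text{if }x,y\in Z.
\end{cases}
\]
Let $s$ be $0$ on $Y$, $1$ on one half of $Z$, and $-1$ on the other half. Put $W(x,y)=U(x,y)+\frac13s(x)s(y)$. Both $U$ and $W$ are graphons. In both of them, the degree is $(\frac14-x)+x=\frac14$ on $Y$ and $\frac1{24}+\frac{11}{24}=\frac12$ on $Z$.

So for both graphons, $\mu$ equals $\frac14\nu$ on $Y$ and vanishes on $Z$. As $U$ and $W$ agree on $Y^2$ and have the same degrees, we have $\Theta(U)=\Theta(W)$. Further, $m=\frac1{16}$, and with respect to $\mu/m$ both graphons become the half graphon. Its neighbourhoods are nested, its edge density is $\frac12$, and its $P_3$-density is $\frac13$. Hence $A=B=0$ and $Q(U)=Q(W)=0$. We conclude that $f(U)=f(W)$.

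Let $\cP_n$ consist of $Z$ and of $n$ equal subintervals of $Y$. Then $W^{\Join\cP_n}\to U$ in $L^1$, so $U\preceq W$ by Fact~\ref{fact:order}(a). The function $s$ lies in the kernel of the integral operator of $U$, and the operator of $W-U$ has the single nonzero eigenvalue $\frac14$, with eigenfunction $s$. Therefore $t(C_4,W)=t(C_4,U)+4^{-4}$. Thus $\delta_\square(U,W)>0$ and $U\prec W$.\qed

\medskip
The parameter $f$ really does select a wrong limit. For the constant sequence $W,W,\dots$, the graphon $U$ is a weak* limit of versions. It maximizes $f$ among all weak* accumulation points of versions, but it is not a cut distance limit.

\subsection{Index-pumping and convexity}\label{sec:index}
By \cite[Proposition 3.11]{DGHRR2}, every cut distance continuous identifying parameter $\theta$ has the pumping property for the Frieze--Kannan regularity lemma. Conjecture~3.13 of \cite{DGHRR2} predicts that such a parameter can also serve as the index in Szemerédi's lemma. The conjecture is stated informally, but its authors specify that what is needed is a counterpart of their pumping proposition. Such a counterpart would say that every partition which is not $\varepsilon$-regular has a refinement that raises $\theta$ by some $b_\varepsilon>0$, independent of the graphon and of the partition.

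Recall that a pair $(S,T)$ is \emph{$\varepsilon$-regular} if the average of $W$ on $S'\times T'$ is within $\varepsilon$ of its average on $S\times T$ whenever $S'\subset S$ and $T'\subset T$ have relative measure at least $\varepsilon$.

\begin{prop}
Let $\theta$ be any real graphon parameter which is continuous in the cut distance, and let $b>0$. There are a graphon $W$ and an equipartition $\cP$ such that no pair of cells of $\cP$ is $\frac13$-regular, and yet $\theta(W^{\Join\cQ})<\theta(W^{\Join\cP})+b$ for every finite partition $\cQ$.
\end{prop}

\begin{proof}
Let $n$ be a power of $2$, and let $M$ be a symmetric Hadamard matrix of order $n$. On $\{1,\dots,n\}\times\{-1,1\}$ with the uniform measure, put
\[
W((i,\xi),(j,\eta))=\tfrac12(1+M_{ij}\xi\eta)\;.
\]
Let $\cP$ be the partition by the first coordinate. Every pair of cells has density $\frac12$, while their halves with positive sign have density $0$ or $1$. So no pair is $\frac13$-regular, and $W^{\Join\cP}\equiv\frac12$.

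The operator norm of $W-\frac12$ is $1/(2\sqrt n)$, and this bounds its cut norm. Stepping does not increase the cut norm, so $\|W^{\Join\cQ}-\frac12\|_\square\le1/(2\sqrt n)$ for every $\cQ$. For large $n$, the claim follows from the continuity of $\theta$ at the constant $\frac12$.
\end{proof}

\begin{example}
Problem~3.19 of \cite{DGHRR2} asks for an $L^1$-continuous compatible parameter that is not convex. The quantum graph $(t(C_4)-\frac1{10})^3$ is one, and it is even identifying, being a strictly increasing function of $t(C_4)$. Convexity fails already at edge density $\frac12$. Indeed, on the segment of graphons $\frac12+s\xi\eta$, where $\xi,\eta\in\{-1,1\}$ and $0\le s\le\frac12$, the parameter equals $(s^4-\frac3{80})^3$. This function has a zero of order exactly three inside the segment, so it is not convex.
\end{example}

\subsection{Undecidability}

\begin{thm}\label{thm:undecidable}
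There is an algorithm which, given $D\in\mathbb Z[z_1,\dots,z_k]$, outputs a quantum graph $g$ with integer coefficients and bipartite constituents such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $D$ has no zero in positive integers, then $g$ is cut distance identifying.
\item If $D$ has a zero in positive integers, then $g$ is not cut distance compatible.
\end{enumerate}
\end{thm}

By Matiyasevich's theorem \cite{Mat}, it is undecidable whether $D$ has a zero in positive integers. Together with Fact~\ref{fact:order} and Theorem~\ref{thm:criterion}, this gives the following.

\begin{cor}
Each of the following properties of quantum graphs with integer coefficients and bipartite constituents is undecidable: being cut distance identifying, being cut distance compatible, being step forcing, being step Sidorenko, and being weak* lower semicontinuous.
\end{cor}

By Theorem~\ref{thm:triangles}(a), we cannot simply feed the quantum graphs of \cite{HN} into a reduction, since they contain triangles. So we first prove a version of their theorem for bipartite graphs of minimum degree at least two. The polynomial $q$ below follows \cite{HN}. The use of necklaces and power sums follows \cite{BRW}.

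\subsubsection{Encoding a Diophantine equation}
The next lemma is a form of an inequality of Bollobás \cite{Bol}.

\begin{lem}\label{lem:bollobas}
Let $(w_j)$ be a finite or countable probability vector, and let $x=\sum w_j^2$ and $y=\sum w_j^3$. Then there is a positive integer $n$ with $x^2\,|x-\frac1n|\le4(y-x^2)$.
\end{lem}

\begin{proof}
We claim that for every positive integer $\ell$,
\begin{equation}\label{eq:bollobas}
\ell(\ell+1)y-(2\ell+1)x+1\ge0\;.
\end{equation}
By continuity, it suffices to consider vectors of a fixed finite length. Among the minimizers of the left-hand side, take one with the fewest nonzero entries. If two entries vary while their sum is fixed, then the left-hand side is an affine function of their product. If two nonzero entries were different, their product would lie in the interior of its range. The affine function would then be constant, and we could make one of the two entries zero, a contradiction. So the minimizer has $h$ nonzero entries, all equal to $1/h$. The left-hand side is then $(\ell-h)(\ell+1-h)/h^2\ge0$, which proves the claim.

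Choose $\ell$ with $\frac1{\ell+1}\le x\le\frac1\ell$. Inequality \eqref{eq:bollobas} can be rewritten as
\[
y-x^2\ge\Big(x-\frac1{\ell+1}\Big)\Big(\frac1\ell-x\Big)\;.
\]
The larger of the two factors is at least $\frac1{2\ell(\ell+1)}\ge\frac{x^2}4$. The smaller one is $|x-\frac1n|$ for some $n\in\{\ell,\ell+1\}$.
\end{proof}

\begin{prop}\label{prop:encode}
Given $D\in\mathbb Z[z_1,\dots,z_k]$ with $k\ge1$, one can compute a quantum graph $f$ with integer coefficients, whose constituents are bipartite with all degrees in $[2,2k]$, such that the following hold.
\begin{enumerate}[label=(\alph*)]
\item If $D$ has no zero in positive integers, then $f(W)\ge0$ for all graphons $W$.
\item Otherwise, $f(W)<0$ for some graphon $W$ that vanishes on $Z\times\Omega$ for a set $Z$ of positive measure.
\end{enumerate}
\end{prop}

\begin{proof}
Multiply $D(1/x_1,\dots,1/x_k)^2-1$ by a sufficiently high power of $x_1\cdots x_k$ to obtain an integer polynomial $p(x)$. For positive integers $n_1,\dots,n_k$, we have $p(1/n_1,\dots,1/n_k)<0$ exactly when $D(n_1,\dots,n_k)=0$. Compute an integer $\Lambda$ which bounds the absolute values of all first partial derivatives of $p$ on $[0,1]^k$, and let
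\[
q(x,y)=p(x)\prod_{i=1}^kx_i^2+4\Lambda\sum_{i=1}^k(y_i-x_i^2)\;.
\]

For $i\le k$ and $\ell\in\{1,2,3\}$, let $L_{i,\ell}$ be the graph obtained from a cycle of length $2\ell$ by replacing each edge with $i$ paths of length two. A cycle of length $2$ is a double edge here, so $L_{i,1}=K_{2,2i}$. These graphs are simple and bipartite, with degrees $2$ and $2i$.

For a graphon $W$, consider the symmetric kernel
\[
M_i(u,v)=\Big(\int W(u,z)W(z,v)\dd\nu(z)\Big)^i\;.
\]
If $(\lambda_j)$ are the eigenvalues of its integral operator, then $t(L_{i,\ell},W)=\sum_j\lambda_j^{2\ell}$. For $W\ne0$ these numbers are positive, and we put
\[
x_i=\frac{t(L_{i,2},W)}{t(L_{i,1},W)^2}\;,\qquad y_i=\frac{t(L_{i,3},W)}{t(L_{i,1},W)^3}\;.
\]
Thus $x_i$ and $y_i$ are the sums of the squares and of the cubes of the probability vector proportional to $(\lambda_j^2)$. Multiplying $q(x,y)$ by a sufficiently high power of $\prod_it(L_{i,1},W)$ clears the denominators. The result is the quantum graph $f$. Its constituents are disjoint unions of the graphs $L_{i,\ell}$, and for $W\ne0$ it has the same sign as $q(x,y)$.

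(a) Let $W\ne0$. For each $i$, let $n_i$ be given by Lemma~\ref{lem:bollobas} for the pair $(x_i,y_i)$. Since $p(1/n_1,\dots,1/n_k)\ge0$, we have $p(x)\ge-\Lambda\sum_i|x_i-1/n_i|$. As $0<x_i\le1$, it follows that
\[
p(x)\prod_ix_i^2\ge-\Lambda\sum_ix_i^2\,\Big|x_i-\frac1{n_i}\Big|\ge-4\Lambda\sum_i(y_i-x_i^2)\;.
\]
So $f(W)\ge0$. The case $W=0$ follows by continuity.

(b) Let $D(n_1,\dots,n_k)=0$, put $K=k^2+2k$, and let $\varepsilon>0$ be small. For each $j\le k$, take $n_j$ sets of measure $\varepsilon^{j^2}$, with all the sets pairwise disjoint. On the square of each of these $n_j$ sets, let $W$ equal $\varepsilon^{(K-2j-j^2)/2}\le1$. Let $W$ be zero elsewhere. The complement $Z$ of all the sets has positive measure.

The nonzero eigenvalues of $M_i$ are
\[
\varepsilon^{j^2+i(K-2j)}=\varepsilon^{iK-i^2}\cdot\varepsilon^{(j-i)^2}\;,
\]
with multiplicity $n_j$ for each $j\le k$. As $\varepsilon\to0$, the $n_i$ eigenvalues with $j=i$ dominate. Hence $x_i\to1/n_i$ and $y_i\to1/n_i^2$ for every $i$. So $q(x,y)$ tends to $p(1/n_1,\dots,1/n_k)\prod_in_i^{-2}<0$.
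\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:undecidable}}
We may assume that $k\ge1$. Let $f=\sum c_Ht(H)$ be given by Proposition~\ref{prop:encode}. Put $C=1+(2k-1)\sum_H|c_H|e(H)$ and
\[
g=f\cdot t(P_3)+C\,S_{2,2k}\;.
\]
This quantum graph is computable from $D$, has integer coefficients, and has bipartite constituents. By \eqref{eq:product},
\begin{equation}\label{eq:g}
\partial^2g=2f(W)\Big(\int a\dd\nu\Big)^2+t(P_3,W)\,\partial^2f+C\,\partial^2S_{2,2k}\;.
\end{equation}

Suppose that $D$ has no zero in positive integers. Then the first term of \eqref{eq:g} is nonnegative. By \eqref{eq:domination} with $\delta=2$ and $\Delta=2k$, we have $|\partial^2f|\le(C-1)\,\partial^2S_{2,2k}$. Therefore
\[
\partial^2g\ge\partial^2S_{2,2k}\ge\partial^2t(C_4)\;,
\]
and $g$ is cut distance identifying by Corollary~\ref{cor:identifying}.

Suppose that $D$ has such a zero. Take $W$ and $Z$ from Proposition~\ref{prop:encode}(b), and let $r\equiv\frac12$ and $a=\mathbf 1_Z$. Since $W$ vanishes on $Z\times\Omega$, we have $N_j=0$ for all $j\ge1$. All constituents of $f$ and of $S_{2,2k}$ are triangle-free and have no vertex of degree less than two. So the first inequality in \eqref{eq:domination} shows that the last two terms of \eqref{eq:g} vanish. Hence
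\[
\partial^2g(W,r,a)=2f(W)\,\nu(Z)^2<0\;,
\]
and $g$ is not cut distance compatible by Theorem~\ref{thm:criterion}.\qed

\section{Conclusion and possible further directions}

We have characterized the cut distance compatible quantum graphs by a second-order condition, determined their linear span, and shown that they cannot be recognized by an algorithm. We do not know how well they represent general continuous parameters. The first test is whether they determine the structuredness order.

\begin{problem}
Suppose that $f(U)\le f(W)$ for every cut distance compatible quantum graph $f$. Must $U\preceq W$?
\end{problem}

The proof of Theorem~\ref{thm:undecidable} relies on coefficients of both signs, which leaves the following case open.

\begin{problem}
Is cut distance compatibility decidable for quantum graphs with nonnegative integer coefficients?
\end{problem}

The interpolation in Lemma~\ref{lem:path} uses only that the averaging is done vertex by vertex. For hypergraphons, averaging also takes place over pairs and larger sets of vertices. It would be interesting to know whether compatibility is still governed by second-order conditions there, one for each size of set.

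\end{document}
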